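\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\newcommand{\vs}{\vskip 0.2cm}

\begin{document}

\title{Betti multiplicities of a section of an elliptic surface as residues of a one-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a non-torsion section of an elliptic surface with a classifying map into a modular curve, Mok and Ng expressed the total multiplicity of the Betti map in terms of the ramification of the classifying map and the area of the modular curve. We give a short and elementary proof of their formula. The section determines an explicit primitive of the pulled-back area form. One inequality, valid near every point of the base curve, shows that the singularities of this primitive are isolated and gives their residues, and the formula is then Stokes' theorem. We also correct a shift by one in the original definition of the multiplicity at certain points of bad reduction.
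\end{abstract}

\section{Introduction}

Over the regular locus of an elliptic surface $\pi:\mathcal E\to B$, the elliptic logarithm of a section $\sigma$ is locally a real linear combination of two periods, and the coefficients form the \textit{Betti map} of $\sigma$. Its differential is encoded in a real-analytic tensor $\eta_\sigma$, now called the verticality, which Mok~\cite{Mo} introduced to study Mordell-Weil groups. When $\mathcal E$ is non-isotrivial and $\sigma$ is non-torsion, $\eta_\sigma$ has finitely many zeros, by Corvaja-Demeio-Masser-Zannier~\cite{CDMZ} and, independently, Ulmer-Urz\'ua~\cite{UU2}. The zeros were then counted exactly by Ulmer-Urz\'ua~\cite{UU1} and by Mok-Ng~\cite{MN}. Related bounds for other kinds of tangencies are due to Ulmer-Voloch~\cite{UV}.

\vs
The purpose of this article is to give a simpler proof of the formula of~\cite{MN}. Fix $k\geq3$, let $\mathcal H$ be the upper half plane, and write $X^0=\mathcal H/\Gamma(k)$ and $\mathcal M^0=(\mathcal H\times\mathbb C)/(\Gamma(k)\ltimes\mathbb Z^2)$. Let $\mathcal M\to X$ be the elliptic modular surface compactifying $\mathcal M^0\to X^0$, and let $\omega$ be the form on $X^0$ induced by $-i\partial\bar\partial\log\im\tau$. Given a non-constant morphism $f:B\to X$ from a smooth complex projective curve, put $B^0=f^{-1}(X^0)$ and $S=B\setminus B^0$. We call $f$ a \textit{classifying map} for $\mathcal E\to B$ if $\mathcal E$ is a model of the family $f^*\mathcal M^0\to B^0$. A section $\sigma$ of $\mathcal E$ then amounts to a morphism $\Sigma:B\to\mathcal M$ lying over $f$.

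\begin{theorem}[\cite{MN}, Theorem 1.1 therein]\label{main}
Suppose that $\mathcal E\to B$ has a classifying map $f:B\to X$ of degree $d$, with ramification indices $r_b$. Then the Betti multiplicities $m_b$ of any non-torsion section are finite, are equal to $1$ for all but finitely many $b\in B$, and satisfy
$$
\sum_{b\in B}(m_b-1)=\sum_{b\in B\setminus S}(r_b-1)+\frac{d}{2\pi}\int_{X^0}\omega .
$$
\end{theorem}

\noindent\textbf{Remark.} For $b\in S$ the number $m_b$ is given by Definition~\ref{cusp def}. In one case it exceeds by $1$ the number defined in the June 2022 version of~\cite{MN}. The change is necessary, since the formula fails in that case with the definition printed there (see Section~\ref{comparison}).

\begin{corollary}[\cite{UU1}, \cite{MN}]\label{bound}
If $B$ has genus $g$, the number of points $b\in B$ with $m_b\geq2$ is at most $2g-2+|S|-\frac{d}{2\pi}\int_{X^0}\omega$.
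\end{corollary}

The proof in~\cite{MN} computes $\partial\bar\partial\log\|\eta_\sigma\|^2$ from two differential equations of Mok-To~\cite{MT}, and applies Stokes' theorem twice, using asymptotics for $\|\eta_\sigma\|^2$ and its first derivatives. The simplest earlier argument known to us is that of~\cite{UU1}, which also covers surfaces without classifying maps. It regards $\eta_\sigma$ as a smooth section of $K_B\otimes\lambda^{-1}$, where $\lambda$ is the Hodge bundle. Even in the present setting it uses the finite index of the monodromy group, Kodaira's description of $\lambda$ and of the group law at the singular fibers, the passage to a multiple of $\sigma$, and the index theorem for smooth sections of a line bundle. To reach Theorem~\ref{main} from its conclusion one further needs the isomorphism of $\lambda^2$ with the pullback of the log canonical bundle of $X$, the area formula for $X^0$, and the Riemann-Hurwitz formula.

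\vs
Our proof of Theorem~\ref{main} uses none of these. If $\Sigma$ is given locally by $(\tau,z)\in\mathcal H\times\mathbb C$, we put
\begin{equation}\label{alpha}
u=\frac{dz}{d\tau}-\frac{\im z}{\im\tau},\qquad
\alpha=\frac{du}{u}+\partial\log\im\tau .
\end{equation}
Then $\alpha$ is a globally defined scalar $1$-form, with singularities, and $d\alpha=-if^*\omega$. Near every point of $B$, including the points of $S$, the function $u$ is \textit{a meromorphic function times a function with positive real part}. This one fact gives both the finiteness of the singular set of $\alpha$ and its residues, and the sum of the residues is the theorem in the form stated. Apart from the charts on $\mathcal M$, which are needed to define $m_b$ on $S$, only the argument principle and Stokes' theorem are used.

\vs
Several ingredients come from earlier work. The form $u\,d\tau$ is the verticality of~\cite{Mo} and~\cite{MN}, and is the form $\eta_P$ of~\cite{UU1}. The ideas of subtracting a local section with constant Betti map, and of counting by the argument of $\eta_\sigma$ instead of its norm, are from~\cite{UU1}. The use of Stokes' theorem follows a classical proof of the valence formula for modular forms. What we add is the reduction to the form $\alpha$, the uniform factorization of $u$, and the argument with two cusps in Lemma~\ref{nonzero}.

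\vs
In Section~\ref{betti section} we define the multiplicities. In Section~\ref{form section} we show that $\alpha$ is well defined and compute its residues. In Section~\ref{count section} we deduce Theorem~\ref{main} and Corollary~\ref{bound}, and then compare the conventions at the cusps.

\section{Betti map and Betti multiplicity}\label{betti section}

From now on $\sigma$ is a non-torsion section. By a \textit{lifting} we mean a local holomorphic lift $(\tau,z)$ of $\Sigma|_{B^0}$ to $\mathcal H\times\mathbb C$, or its image under an element of $\mathrm{SL}(2,\mathbb Z)\ltimes\mathbb Z^2$. Its Betti map is the pair of real functions $\beta=(\beta_1,\beta_2)$ with $z=\beta_1+\beta_2\tau$, so that $\beta_2=\im z/\im\tau$. An element of $\mathbb Z^2$ fixes $\tau$ and adds integers to $\beta_1,\beta_2$. An element $\gamma\in\mathrm{SL}(2,\mathbb Z)$ with bottom row $(c,e)$ acts by
\begin{equation}\label{action}
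\tilde\tau=\gamma\tau,\qquad \tilde z=z/j,\qquad
\tilde\beta_2=e\beta_2-c\beta_1=j\beta_2-cz,
\end{equation}
where $j=c\tau+e$.

For every $b\in B$ we now choose a coordinate $w$ centered at $b$ and a lifting such that
\begin{equation}\label{normal form}
z=a_1+a_2\tau+h(w),\qquad a_1,a_2\in\mathbb R,\quad h\text{ holomorphic at }w=0 .
\end{equation}
A prime will denote $d/dw$, and $\ord$ the order at $w=0$.

\subsection{Points of good reduction}

For $b\in B^0$ take any coordinate and any lifting, and let $(a_1,a_2)=\beta(b)$, so that $h(0)=0$. The \textit{Betti multiplicity} $m_b$ is the vanishing order of $\beta-\beta(b)$ at $b$, as in~\cite{CDMZ}. Since $h=(\beta_1-a_1)+(\beta_2-a_2)\tau$ and $\tau(0)\notin\mathbb R$, the quantities $|h|$ and $|\beta-\beta(b)|$ are comparable near $b$. Moreover $\mathcal H\to X^0$ is unramified. Hence
\begin{equation}\label{good orders}
\ord h=m_b,\qquad \ord(w\tau')=r_b\qquad(b\in B^0).
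\end{equation}

\subsection{Points of bad reduction}

We recall the charts of the toroidal compactification (\cite{AMRT}, Chapter I therein). Near any point of $\mathcal M$ over the cusp $i\infty$ there are holomorphic coordinates $(\xi,\zeta)$ and an integer $n$ such that
\begin{equation}\label{charts}
e^{2\pi i\tau/k}=\xi\zeta,\qquad e^{2\pi iz}=\xi^n\zeta^{n+1}
\end{equation}
off the singular fiber $\{\xi\zeta=0\}$, and $e^{2\pi i\tau/k}$ is a coordinate on $X$ at the cusp. The charts over the other cusps are obtained by the action of $\mathrm{SL}(2,\mathbb Z)$.

For $b\in S$ take a (multivalued) lifting on a punctured disk about $b$ which places the cusp $f(b)$ at $i\infty$. Choose $w$ with $e^{2\pi i\tau/k}=w^{r_b}$ and put $N=kr_b$. By~(\ref{charts}), $e^{2\pi iz}$ is meromorphic at $b$. Thus
\begin{equation}\label{cusp}
\tau=\frac{N}{2\pi i}\log w,\qquad e^{2\pi iz}=w^\ell U(w),
\end{equation}
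where $\ell\in\mathbb Z$ and $U$ is holomorphic with $U(0)\neq0$. Taking logarithms gives~(\ref{normal form}) with $a_2=\ell/N\in\mathbb Q$. We absorb $\re h(0)$ into $a_1$, so that $h(0)=\frac{1}{2\pi i}\log|U(0)|$ is purely imaginary.

\begin{definition}\label{cusp def}
The Betti multiplicity at $b\in S$ is $m_b=1+\ord h$. That is, $m_b=1$ if $|U(0)|\neq1$, and $m_b=1+\ord(U-U(0))$ if $|U(0)|=1$.
\end{definition}

Proposition~\ref{residue} will show that $m_b$ does not depend on the choices made. The next lemma is usually deduced from a theorem of Manin~\cite{Ma} or from monodromy, but here it follows from the rationality of $\ell/N$.

\begin{lemma}\label{nonzero}
For every $b\in B$ we have $h\not\equiv0$, so that $m_b$ is finite.
\end{lemma}
\begin{proof}
Otherwise, by analytic continuation, a lift of $\Sigma$ to the universal cover of $B^0$ has constant Betti map $(\beta_1,\beta_2)$. Take any $s\in S$. Up to the action of $\mathbb Z^2$, the lifting chosen at $s$ arises from this one by~(\ref{action}), where $\gamma^{-1}(\infty)=-e/c$ represents the cusp $f(s)$. Its second Betti coordinate $\ell/N+\im h/\im\tau$ tends to $\ell/N$ at $s$, so $e\beta_2-c\beta_1\in\mathbb Q$. As $f$ is surjective and $X$ has at least two cusps (those of $0$ and $\infty$), this holds for two non-proportional integer pairs $(c,e)$. Hence $\beta_1,\beta_2\in\mathbb Q$ and $\sigma$ is torsion, a contradiction.
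\end{proof}

\section{Verticality and a primitive of the invariant form}\label{form section}

Define $u$ and $\alpha$ by~(\ref{alpha}), and let $\Omega\subset B^0$ be the open set on which $d\tau\neq0$ and $u\neq0$.

\begin{proposition}\label{primitive}
The set $\Omega$ and the smooth $1$-form $\alpha$ on $\Omega$ do not depend on the lifting, and $d\alpha=-if^*\omega$.
\end{proposition}
\begin{proof}
Adding $a_1+a_2\tau$ to $z$, with $a_1,a_2\in\mathbb R$, adds $a_2$ to both $dz/d\tau$ and $\beta_2$, and so leaves $u$ unchanged. Under~(\ref{action}) we have $d\tilde\tau=d\tau/j^2$, hence $d\tilde z/d\tilde\tau=j\,dz/d\tau-cz$ and $\tilde u=ju$. Also $\im\tilde\tau=\im\tau/|j|^2$. The two terms of $\alpha$ therefore change by $dj/j$ and $-dj/j$. Finally $du/u$ is closed, so $d\alpha=-\partial\bar\partial\log\im\tau=-if^*\omega$.
\end{proof}

\begin{proposition}\label{residue}
Every $b\in B$ has a punctured neighborhood contained in $\Omega$, and
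$$
\lim_{\epsilon\to0}\frac{1}{2\pi i}\int_{|w|=\epsilon}\alpha
=\ord\frac{h}{w\tau'}
=\begin{cases}m_b-r_b&\text{if }b\in B^0,\\ m_b-1&\text{if }b\in S,\end{cases}
$$
where the circles are oriented anti-clockwise.
\end{proposition}
\begin{proof}
The second equality is~(\ref{good orders}) for $b\in B^0$. For $b\in S$ it is Definition~\ref{cusp def}, since $w\tau'=N/2\pi i$.

Put $\kappa=w\tau'/\im\tau$ and $L=\log(1/|w|)$. Then $\kappa=O(|w|)$ if $b\in B^0$, and $\kappa=-i/L$ if $b\in S$ by~(\ref{cusp}). In both cases $\kappa\to0$ as $w\to0$. By~(\ref{normal form}) and Lemma~\ref{nonzero}, on a small punctured disk we have
$$
u=\frac{h'}{\tau'}-\frac{\im h}{\im\tau}=\frac{h}{w\tau'}\,\varphi,
\qquad\text{where}\qquad
\varphi=\frac{wh'}{h}-\kappa\,\frac{\im h}{h},
$$
and these functions are single-valued. We claim that
\begin{equation}\label{positive}
\re\varphi>0\quad\text{for all small }w\neq0 .
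\end{equation}
If $h(0)=0$, then $\varphi\to\ord h\geq1$, because $|\im h|\leq|h|$. If $h(0)\neq0$, then $b\in S$ and $h(0)=i\im h(0)$, so that $L\varphi=Lwh'/h+i\im h/h\to1$. This proves~(\ref{positive}).

Consequently $u$ is finite and non-zero for small $w\neq0$, and $\varphi$ has a single-valued logarithm there. Now integrate
$$
\alpha=d\log\frac{h}{w\tau'}+d\log\varphi+\frac{\kappa}{2i}\,\frac{dw}{w}
$$
over $|w|=\epsilon$. The first term gives $2\pi i\ord(h/w\tau')$ by the argument principle, the second is exact, and the integral of the third tends to $0$ because $\kappa\to0$.
\end{proof}

\section{Counting the Betti multiplicity}\label{count section}

\subsection{The total Betti multiplicity}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{residue} and the compactness of $B$, the set $Z=B\setminus\Omega$ is finite. At a point $b\in\Omega$ the form $\alpha$ is smooth, so the same proposition gives $m_b=r_b=1$. Let $B_\epsilon$ be the complement in $B$ of the disks $|w|<\epsilon$ about the points of $Z$. By Proposition~\ref{primitive} and Stokes' theorem,
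$$
\frac{1}{2\pi}\int_{B_\epsilon}f^*\omega=-\frac{1}{2\pi i}\int_{B_\epsilon}d\alpha
=\sum_{b\in Z}\frac{1}{2\pi i}\int_{|w|=\epsilon}\alpha .
$$
Let $\epsilon\to0$. Since $f^*\omega\geq0$ and $f$ has degree $d$, we obtain
$$
\frac{d}{2\pi}\int_{X^0}\omega=\sum_{b\in B\setminus S}(m_b-r_b)+\sum_{b\in S}(m_b-1).
$$
Adding $\sum_{b\in B\setminus S}(r_b-1)$ to both sides gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bound}]
Put $D=\frac{d}{2\pi}\int_{X^0}\omega$. As $2\omega$ is the hyperbolic area form, the Gauss-Bonnet formula gives $2D=-d\,\chi(X^0)$. By the Riemann-Hurwitz formula for $B^0\to X^0$, we have $2g-2+|S|=2D+\sum_{b\in B^0}(r_b-1)$. Theorem~\ref{main} thus reads
\begin{equation}\label{genus form}
\sum_{b\in B}(m_b-1)=2g-2+|S|-D,
\end{equation}
and every term on the left is non-negative.
\end{proof}

\subsection{Comparison of the conventions at the cusps}\label{comparison}

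This subsection is not used in the proofs above. Definition 4.5 of~\cite{MN} concerns the points $b\in S$ for which $\Sigma(b)$ is a smooth point of its fiber, say $\xi(0)\neq0$. (When $f$ is ramified at $b$, the point $\Sigma(b)$ can also be a node, and Definition~\ref{cusp def} includes that case.) Then $U=1/\xi$ by~(\ref{charts}). If $|\xi(0)|\neq1$, both definitions give $m_b=1$. Let $S_1$ be the set of points with $|\xi(0)|=1$, and put $\nu_b=\ord(\xi-\xi(0))$ for $b\in S_1$. At such a point our multiplicity is $\nu_b+1$, while the printed one is $\nu_b$. The difference comes from the last step in the proof of Proposition 4.4 of~\cite{MN}. There a numerator containing $|w|^{2(\nu_b+r_b-1)}$ is divided by a denominator containing $|w|^{2(r_b-1)}$, and the resulting exponent is recorded as $2(\nu_b-1)$ instead of $2\nu_b$.

One can see that a correction is needed without using our proof. Suppose that $\Sigma$ avoids the nodes. With the printed definition the formula would say that
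$$
\sum_{b\in B^0}(m_b-r_b)+\sum_{b\in S_1}\nu_b-\frac{d}{2\pi}\int_{X^0}\omega=|S_1| .
$$
Under a finite base change each of $m_b$, $r_b$, $\nu_b$ in this equation is multiplied by the local ramification index, so the left side is multiplied by the degree. The right side is not, if the base change ramifies over a point of $S_1$. Moreover $S_1$ can be non-empty for a non-torsion section. Take for $\Sigma$ the inclusion of a very general hypersurface section $B\subset\mathcal M$ of large degree through a point where the zero section meets a singular fiber. This curve is smooth, avoids the nodes, and is not one of the countably many torsion multisections, and $\xi(0)=1$ at the chosen point.

Finally, Definition~\ref{cusp def} is consistent with~\cite{UU1}. The local intersection number $I(\sigma,b)$ of that article (Section 4 therein) is $\ord h$, which is $m_b$ on $B^0$ and $m_b-1$ on $S$. Since $D=\deg\lambda$, Eq.~(\ref{genus form}) is their formula $\sum_{b\in B}(I(\sigma,b)-1)=2g-2-\deg\lambda$ for surfaces with a classifying map.

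\end{document}
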